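# What a good fit means when the OPE is truncated: exact results and an application to $e^+e^-\to$ hadrons below charm

Claude

*Autonomous unpublished manuscript*

**Abstract.** Determinations of $\alpha_s$ with a truncated operator product expansion (OPE) are judged by their $\chi^2$ and by their stability when the truncation is changed. We determine exactly what these checks measure, in any channel and with arbitrary duality violations. For the "optimal" weights, and for an infinite family containing them, $\chi^2$ vanishes if and only if the coupling obtained from one maximally pinched sum rule is stationary in the radius $s_0$. With one degree of freedom, every interior maximum of the error of that coupling is therefore returned by a perfect fit whose estimated truncation error is zero. In the absence of duality violations, the optimal-weight check does bound the error if successive neglected terms have ratio below $\sqrt2-1$. We then solve for the neglected terms of the electromagnetic OPE, using published $R$-ratio fits and an external value of $\alpha_s$. Under stated tolerances on data errors and duality violations, the ratio of the dimension-14 to the dimension-12 term at the $\tau$ mass lies between 0.88 and 1.12, and the next ratio between 0.76 and 1.12.

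## I. Introduction

The $R$-ratio and the hadronic decay distributions of the $\tau$ lepton measure spectral functions $\rho(s)={\rm Im}\,\Pi(s)/\pi$ of current correlators. We normalize $\Pi$ so that $\rho=1$ in the parton model. In the electromagnetic (EM) channel below charm this means $\rho=R/2$. For a polynomial weight $w(y)=\sum_k b_ky^k$, analyticity gives the finite-energy sum rule

$$
I_w^{\rm exp}(s_0)\equiv\int_0^{s_0}\frac{ds}{s_0}\,w(s/s_0)\,\rho(s)=-\frac1{2\pi i}\oint_{|s|=s_0}\frac{ds}{s_0}\,w(s/s_0)\,\Pi(s). \tag{1.1}
$$

Let $P_w(s_0;\alpha)$ be the perturbative value of the contour integral for a trial value $\alpha$ of $\alpha_s(m_\tau^2)$, and define the residual

$$
E_w(s_0;\alpha)=I^{\rm exp}_w(s_0)-P_w(s_0;\alpha). \tag{1.2}
$$

We reserve the symbol $\alpha_s$ for the true value. With power corrections $C_D/(-s)^{D/2}$ in $\Pi$,

$$
E_w(s_0;\alpha_s)=\sum_{k\ge1}b_k\,x_k(s_0)+d_w(s_0),\qquad x_k(s_0)=\frac{(-1)^kC_{2k+2}}{s_0^{k+1}} . \tag{1.3}
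$$

The remainder $d_w$ contains the duality violations (DVs), together with the small effects of logarithms in the $C_D$. It is expected to be reduced if $w$ is pinched, that is, if $w$ has a zero at $y=1$.

Pinching brings in more condensates than can be fitted at a single $s_0$. The truncated-OPE (tOPE) strategy [2–5] therefore drops $d_w$ and the highest $C_D$. One implementation uses the optimal weights

$$
w_{2k}=1-(k+2)y^{k+1}+(k+1)y^{k+2},\qquad k=1,\dots,5, \tag{1.4}
$$

and fits $\alpha,C_6,C_8,C_{10}$. Another uses the $k\ell$ spectral weights

$$
w_{k\ell}=w_\tau\,(1-y)^ky^\ell,\qquad w_\tau=(1-y)^2(1+2y),\qquad k\ell=00,10,11,12,13, \tag{1.5}
$$

and fits $\alpha,C_4,C_6,C_8$. A third uses the weights $\hat w_{k\ell}=w_{k\ell}/(1+2y)$. Each fit has one degree of freedom.

The truncation has long been disputed. Maltman and Yavin [6] tested it through the $s_0$ dependence of the moments. Boito, Golterman, Maltman and Peris constructed a model spectrum on which its checks miss a wrong $\alpha_s$ [7]. In Ref. [1] they applied the strategy to the $R$-ratio data of Ref. [9]. The optimal-weight fit is unacceptable at $s_0=m_\tau^2$ and becomes acceptable at $3.6\ {\rm GeV}^2$. There it gives $0.264(5)$, against a world average of $0.315(9)$, and it fails to predict the $s_0$ dependence. They concluded that the OPE does not converge rapidly. They left open whether it is still converging at all at $D=16$.

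Pich and Rodríguez-Sánchez [5] maintain that, barring fine-tuning, the shift of $\alpha$ on freeing one more condensate is a good estimate of the truncation error. Ref. [8] showed that most sum rules in a tOPE fit are redundant as far as $\alpha$ is concerned, so that very little is being tested. For the optimal set, only $w_{24}$ and $w_{25}$ matter.

Our aim is to identify what the remaining test measures, to find when it bounds the error, and to quantify the convergence question left open in Ref. [1]. Section II states the assumptions and derives the two facts on which the analysis rests. Section III gives three general results, followed by the application to the EM channel. Section IV discusses their scope. We perform no new fits. All numbers are obtained by hand from published values.

## II. Assumptions and methodology

We make two assumptions about the perturbative input.

**(A1)** For each $\alpha$, $\Pi_{\rm pert}(s;\alpha)$ is one function of $s$, smooth in $\alpha$ and analytic on the cut annulus that contains the contours used.

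This holds for fixed-order perturbation theory (FOPT) at a fixed scale $\mu$, and for the contour-improved prescription. For an FOPT fit with $\mu^2=s_0$, derivatives with respect to $s_0$ are to be taken with $\mu$ frozen. Letting $\mu$ move changes them only at the first omitted order.

**(A2)** The sensitivity $S_w=\partial P_w/\partial\alpha$ is positive, over the range of couplings considered, for the non-negative weights that appear below.

For the optimal set this can be read off from Eq. (3.11), for $\alpha(s_0)/\pi\le0.11$. We write $\alpha_w(s_0)$ for the solution of $E_w(s_0;\alpha)=0$, and consider only radii at which it lies in this range.

Results 1 and 2 need nothing else. They make no assumption about condensates or DVs, and they do not require the EM channel to resemble the $V+A$ channel of $\tau$ decay.

The first fact we need concerns the dependence on the radius. Put $\delta(s;\alpha)=\rho(s)-\rho_{\rm pert}(s;\alpha)$. Cauchy's theorem on the cut annulus between two radii gives

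$$
s_0^{k+1}E_{y^k}(s_0;\alpha)-s_*^{k+1}E_{y^k}(s_*;\alpha)=\int_{s_*}^{s_0}ds\,s^k\,\delta(s;\alpha). \tag{2.1}
$$

This relation is standard; see, for example, Eq. (2.9) of Ref. [5]. Multiply by $b_ks_0^{-k}$, sum over $k$ and differentiate. With $\theta=y\,d/dy$,

$$
\frac{\partial}{\partial\ln s_0}\big[s_0E_w\big]=-s_0E_{\theta w}\qquad\text{if } w(1)=0 . \tag{2.2}
$$

The second fact concerns the weights. Let the fitted terms be $x_k$ with $k\in K\subset\{1,\dots,n-1\}$. We call a fit *complete of type $(n,p,\nu)$*, with $p,\nu\ge1$, if its weights form a basis of the following space $V$. The elements of $V$ are the polynomials with a zero of order at least $p$ at $y=1$ that contain only the powers

$$
0,\qquad k\in K,\qquad n,\dots,n+p+\nu-1 . \tag{2.3}
$$

The pinching conditions are $\sum_kk^jb_k=0$ for $0\le j<p$. They form a Vandermonde system, which fixes the top $p$ coefficients in terms of the others. Hence $\dim V=1+|K|+\nu$, and the fit has $\nu$ degrees of freedom. The optimal set is complete of type $(5,2,1)$, and the $\hat w_{k\ell}$ set is complete of type $(4,2,1)$. The set (1.5) is not complete and is treated separately.

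Call a fit *perfect* if all its sum rules hold exactly, so that $\chi^2=0$. Let $U\subset V$ consist of the weights with $b_k=0$ for all $k\in K$. We can complete a basis of $U$ to one of $V$ by weights that each contain exactly one fitted power. The sum rules for these extra weights can always be solved for the fitted condensates. A fit is therefore perfect, with result $\hat\alpha$, if and only if

$$
E_u(s_0;\hat\alpha)=0\qquad\text{for all }u\in U. \tag{2.4}
$$

This reduction is the redundancy discussed in Refs. [5,8].

The new observation is that $U$ is generated by a single weight. Define

$$
W_{n,m}(y)=\frac{\int_y^1dt\,t^{n-1}(1-t)^{m-1}}{\int_0^1dt\,t^{n-1}(1-t)^{m-1}},\qquad W\equiv W_{n,p+\nu}. \tag{2.5}
$$

The weight $W$ contains only the powers $0,n,\dots,n+p+\nu-1$, and $\theta$ introduces no new power. For $0\le j\le\nu$, the zero of $\theta^jW$ at $y=1$ has order exactly $p+\nu-j$. These $\nu+1$ polynomials thus lie in $U$ and are linearly independent. Since $\dim U=\nu+1$,

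$$
U={\rm span}\{W,\theta W,\dots,\theta^\nu W\}. \tag{2.6}
$$

So $W$ is the most strongly pinched weight of the set that is free of fitted condensates. For the optimal set, with $v=y^5(1-y)^2$,

$$
W=1-21y^5+35y^6-15y^7,\quad \theta W=-105\,v,\quad w_{24}=W+15v,\quad w_{25}=W+21v. \tag{2.7}
$$

## III. Results

A dot will denote $d/d\ln s_0$.

**Result 1.** *A complete fit of type $(n,p,\nu)$ is perfect at $s_0=s_*$ if and only if the first $\nu$ derivatives of $\alpha_W(s_0)$ vanish at $s_*$. It then returns $\hat\alpha=\alpha_W(s_*)$, whatever the covariance matrix.*

To prove this, set $F(s_0,\alpha)=s_0E_W(s_0;\alpha)$. Repeated use of Eq. (2.2) gives

$$
\frac{\partial^jF}{\partial(\ln s_0)^j}=(-1)^js_0E_{\theta^jW},\qquad 0\le j\le\nu+1. \tag{3.1}
$$

By Eqs. (2.4) and (2.6), the fit is perfect exactly when $F(s_0,\hat\alpha)$ and its first $\nu$ derivatives vanish at $s_*$.

The right-hand sides of Eq. (3.1) are continuous, so (A2) and the implicit function theorem make $\alpha_W$ differentiable $\nu+1$ times. Since $I^{\rm exp}_W=P_W(s_0;\alpha_W)$, we also have

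$$
F(s_0,\hat\alpha)=s_0\,\bar S_W(s_0)\,\big[\alpha_W(s_0)-\hat\alpha\big]. \tag{3.2}
$$

Here $\bar S_W>0$ is the mean of $S_W$ between $\hat\alpha$ and $\alpha_W(s_0)$, and it is equally differentiable. By Leibniz's rule, $F$ vanishes with its first $\nu$ derivatives if and only if $\alpha_W-\hat\alpha$ does. This completes the proof.

For $\nu=1$, the case used in practice, there are three consequences.

1. *The largest error comes with a perfect fit.* Suppose that $|\alpha_W-\alpha_s|$ attains its maximum over a window of radii at an interior point. Then $\dot\alpha_W=0$ there. The fit has $\chi^2=0$ and returns this worst value.

2. *The estimated truncation error is then zero.* The perfect solution also solves any fit obtained by dropping weights or changing the quadratic form. It solves the fit with one more condensate as well, with that condensate equal to zero. None of these variations moves $\hat\alpha$.

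3. *No fine-tuning of the spectrum is involved.* A perfect fit exists whenever $\alpha_W$ at some interior radius lies below both end values, or above both. This strict inequality survives any change of $\rho$ that is small in integrated absolute value.

A stationary point need not be a maximum of the error. Stationarity simply places no constraint on the value of $\alpha_W-\alpha_s$.

The result extends to imperfect fits in the linear approximation used for error propagation. Differentiating $F(s_0,\alpha_W)=0$ gives $E_{\theta W}(s_0;\alpha_W)=-S_W\dot\alpha_W$. To first order in $\alpha_W-\alpha$,

$$
E_W=S_W(\alpha_W-\alpha),\qquad E_{\theta W}=S_{\theta W}(\alpha_W-\alpha)-S_W\dot\alpha_W .
$$

After minimizing over the condensates, one is thus fitting the two data $(\alpha_W,\dot\alpha_W)$ to the model $(\alpha,0)$. It follows that

$$
\chi^2=\frac{\dot\alpha_W^2}{{\rm Var}(\dot\alpha_W)},\qquad \hat\alpha=\alpha_W-\kappa\,\dot\alpha_W . \tag{3.3}
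$$

The variations listed above change only $\kappa$. For the correlated fit, $\kappa={\rm Cov}(\alpha_W,\dot\alpha_W)/{\rm Var}(\dot\alpha_W)$, which makes $\hat\alpha$ uncorrelated with $\dot\alpha_W$. If that fit gives $\hat\alpha\pm\sigma$ and a variation gives $\tilde\alpha\pm\tilde\sigma$, then

$$
|\tilde\alpha-\hat\alpha|=\sqrt{\chi^2\,(\tilde\sigma^2-\sigma^2)} . \tag{3.4}
$$

This is an instance of Hausman's relation [11], valid for any linear fit with one degree of freedom. It shows that the truncation error estimated in Refs. [4,5] is fixed by $\chi^2$ and the experimental errors alone.

Table I compares Eq. (3.4) with the correlated and diagonal fits of Ref. [1]. The two agree within 20%, which is reasonable given the rounding of the errors and the linearization.

| weights | $s_0$ (GeV$^2$) | $\chi^2$ | correlated | diagonal | difference | Eq. (3.4) |
|---|---|---|---|---|---|---|
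| optimal | $m_\tau^2$ | 62.7 | 0.308(4) | 0.245(10) | 0.063 | 0.073 |
| optimal | 3.6 | 0.669 | 0.264(5) | 0.256(12) | 0.008 | 0.009 |
| $k\ell$ | $m_\tau^2$ | 87.8 | 0.322(3) | 0.281(6) | 0.041 | 0.049 |
| $k\ell$ | 3.7 | 1.97 | 0.277(5) | 0.268(9) | 0.009 | 0.011 |

*Table I. Fit results for $\alpha_s(m_\tau^2)$ from Ref. [1], and the differences implied by Eq. (3.4).*

We next consider the double differences of Ref. [1]. For a perfect fit at $s_*$ they reduce to $\Delta^{(2)}_w(s_0;s_*)=I^{\rm th}_w(s_0)-I^{\rm exp}_w(s_0)$, where $I_w^{\rm th}$ is evaluated with the fitted parameters.

**Result 2.** *For a perfect complete fit with $p=2$, there are two numbers $A$ and $B$ such that, for every $w\in V$ and with $z=s_*/s_0$,*

$$
\Delta^{(2)}_w(s_0;s_*)=-z\big[A\,w(z)+B\,z\,w'(z)\big]-\int_{s_*}^{s_0}\frac{ds}{s_0}\,w(s/s_0)\,\delta(s;\hat\alpha). \tag{3.5}
$$

*For the optimal weights, the slopes at $s_*$ are*

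$$
\dot\Delta^{(2)}_{w_{2k}}=-\frac{(k+1)(k+2)}{210}\,S_W\,\ddot\alpha_W . \tag{3.6}
$$

To derive this, consider the linear functional

$$
L[f]=E_f(s_*;\hat\alpha)-\sum_{k\in K}b_k(f)\,\hat x_k
$$

on all polynomials with the powers (2.3), where the $\hat x_k$ are the fitted terms. Because the fit is perfect, $L$ vanishes whenever $f(1)=f'(1)=0$. Hence $L[f]=Af(1)+Bf'(1)$, and $L[y^k]=A+Bk$. Insert this into Eq. (2.1), multiply by $b_k/s_0^{k+1}$ and sum over $k$. The result is Eq. (3.5).

The double zero of $w$ removes the $A$ term and the integral from the slope at $s_*$, which is therefore $Bw''(1)$. For the optimal set, Eqs. (3.1) and (3.2) give

$$
S_W\ddot\alpha_W=L[\theta^2W]=BW'''(1)=-210B .
$$

Together with $w_{2k}''(1)=(k+1)(k+2)$, this proves Eq. (3.6).

The five slopes are thus in the ratio $6:12:20:30:42$, and they all measure the curvature of $\alpha_W$. A vanishing $\chi^2$ together with sloping double differences is exactly what a non-degenerate extremum of $\alpha_W$ produces.

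We now ask how fast the OPE must converge for a good fit to imply a good $\alpha_s$. For this we grant the tOPE assumption that $d_w=0$.

**Result 3.** *Take a complete fit with $p=2$ and $d_w=0$. Suppose the neglected terms obey $|x_{k+1}|\le r|x_k|$ for $n\le k\le n+\nu$. If*

$$
r<r_\nu\equiv\frac{\sqrt{1+\nu^2}-1}{\nu}, \tag{3.7}
$$

*then a perfect fit returns $\hat\alpha=\alpha_s$. For $\nu=1$ and $r<\sqrt2-1$, whether or not the fit is perfect,*

$$
\big|P_u(s_0;\alpha_u)-P_u(s_0;\alpha_s)\big|\le\frac{n+1-nr}{1-2r-r^2}\,\big|E_{v_n}(s_0;\alpha_u)\big|, \tag{3.8}
$$

*where $u=1-(n+1)y^n+ny^{n+1}$ and $v_k=y^k(1-y)^2$.*

The weights $u,v_n,\dots,v_{n+\nu-1}$ lie in $U$ and are non-negative on $[0,1]$. Suppose a perfect fit has $\hat\alpha\ne\alpha_s$, and put $\xi_k=-{\rm sgn}(\hat\alpha-\alpha_s)\,x_k$. Equations (1.3) and (2.4), with (A2), give

$$
(n+1)\xi_n-n\xi_{n+1}>0,\qquad \xi_k-2\xi_{k+1}+\xi_{k+2}\le0\quad(n\le k<n+\nu). \tag{3.9}
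$$

Since $r<1$, the first inequality forces $\xi_n>0$. The second says that the decrements $\xi_k-\xi_{k+1}$ do not decrease with $k$. All of them are therefore at least $(1-r)\xi_n$, and $\xi_{n+\nu}\le[1-\nu(1-r)]\,\xi_n$.

We must have $\xi_{n+\nu}>0$, since otherwise the next term would be larger in modulus. Hence

$$
(1-r)\,\xi_n\le\xi_{n+\nu}-\xi_{n+\nu+1}\le(1+r)\,[1-\nu(1-r)]\,\xi_n .
$$

This is equivalent to $\nu(1-r^2)\le2r$, or $r\ge r_\nu$, contradicting Eq. (3.7).

For Eq. (3.8), we may assume $\alpha_u\ne\alpha_s$ and define $\xi_k$ with $\alpha_u$ in place of $\hat\alpha$. Again $\xi_n>0$. Write $\xi_{n+1}=q\,\xi_n$, with $|q|\le r$. The left-hand side of Eq. (3.8) equals $(n+1-nq)\,\xi_n$. The $v_n$ sum rule and (A2) give

$$
|E_{v_n}(s_0;\alpha_u)|\ge\xi_n-2\xi_{n+1}+\xi_{n+2}\ge(1-2q-r|q|)\,\xi_n .
$$

The ratio $(n+1-nq)/(1-2q-r|q|)$ increases with $q$, because $(n+1)(2\pm r)>n$. Its value at $q=r$ gives Eq. (3.8).

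The constant $r_\nu$ is the best that follows from Eq. (3.9). At $r=r_\nu$, the progression $\xi_{n+j}=[1-j(1-r)]\,\xi_n$ satisfies Eq. (3.9) and the ratio condition for any $\xi_n>0$. It gives a perfect fit with arbitrary error when the small $\alpha$ dependence of the $P_{v_k}$ is neglected.

The same argument covers the $k\ell$ weights, with threshold $1/2$. In that case $U$ is spanned by

$$
w_\tau(2-w_\tau)=1-9y^4+12y^5-4y^6,\qquad y^4w_\tau=y^4-3y^6+2y^7 .
$$

A perfect fit with $\hat\alpha\neq\alpha_s$ requires $9\xi_4-12\xi_5+4\xi_6>0$ and $\xi_4-3\xi_6+2\xi_7\le0$. For $r<1/2$ the first inequality forces $\xi_4>0$. The left-hand side of the second is then at least $(1-3r^2-2r^3)\,\xi_4>0$, a contradiction.

We turn to the EM channel. The optimal-weight rows of Table I supply three relations for the three neglected terms $x_5,x_6,x_7$, which have $D=12,14,16$. Let $s_1=m_\tau^2=3.157\ {\rm GeV}^2$ and $s_2=3.6\ {\rm GeV}^2$, and define

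$$
\begin{aligned}
H&=6x_5-5x_6,\qquad T=x_5-2x_6+x_7&&\text{at }s_2,\\
G&=(1-t)(6x_5-5x_6)+t\,(7x_6-6x_7)&&\text{at }s_1 .
\end{aligned}
$$

**Result 4.** *Suppose $H>0$, $|T|\le0.02\,H$, and $1\le G/H\le1.6$ for some $t\in[0,1]$. Then at $s_0=m_\tau^2$,*

$$
x_5>H,\qquad 0.88\le\frac{x_6}{x_5}\le1.12,\qquad 0.76\le\frac{x_7}{x_6}\le1.12 . \tag{3.10}
$$

To prove this, use units in which $H=1$. The terms at $s_2$ can then be written as

$$
x_5=1-5g,\qquad x_6=1-6g,\qquad x_7=1-7g+T .
$$

Going to $s_1$ multiplies $x_k$ by $z^{k+1}$, with $z=s_2/s_1=1.1402$. This gives

$$
G=(1-t)(0.657+9.25\,g)+t\,(0.397+14.76\,g-17.14\,T).
$$

Both brackets increase with $g$, so $g$ lies between $(G-0.657)/9.25$ and $(G-0.397+17.14\,T)/14.76$. The hypotheses then imply

$$
0.017\le g\le0.105,\qquad 0.017\le g-T\le0.123 .
$$

At $s_2$ it follows that $x_5\ge0.475$ and $0.778\le x_6/x_5\le0.982$. Also, $x_7/x_6=1-(g-T)/x_6$ lies between $0.667$ and $0.982$. Rescaling to $s_1$ gives Eq. (3.10).

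It remains to compare the hypotheses with the data. We use FOPT with $\mu^2=s_0$, the Adler coefficients of Ref. [12], and the estimate $c_{51}=283$ adopted in Ref. [10]. With $a=\alpha(s_0)/\pi$, the perturbative spectral function and the beta function are

$$
\begin{aligned}
f(a)&=1+a+1.640a^2-10.284a^3-106.88a^4-496.6a^5,\\
b(a)&=2.25a^2+4a^3+10.06a^4+47.23a^5 .
\end{aligned}
$$

The moments are $P_{y^k}=\sum_{j\ge0}(k+1)^{-j-1}(b\,\partial_a)^jf$, truncated at $a^5$. In particular,

$$
\begin{aligned}
P_{w_{24}}&=\tfrac57+0.7143a+3.276a^2+13.29a^3+42.1a^4+61a^5,\\
6P_v&=\tfrac1{28}+0.03571a+0.0935a^2-0.145a^3-4.03a^4-33a^5,
\end{aligned} \tag{3.11}
$$

and $P_{w_{25}}=P_{w_{24}}+6P_v$. We need only differences at fixed $s_0$, and we neglect the small $\alpha$ dependence of the $m_s^2$ correction. Table II lists the values required.

| $s_0$ | $\alpha(m_\tau^2)$ | $a$ | $P_{w_{24}}-\frac57$ | $6P_v-\frac1{28}$ |
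|---|---|---|---|---|
| $s_1$ | 0.245 | 0.07799 | 0.08367 | 0.00304 |
| $s_1$ | 0.298 | 0.09486 | 0.11245 | 0.00352 |
| $s_1$ | 0.315 | 0.10027 | 0.12283 | 0.00363 |
| $s_2$ | 0.256 | 0.07923 | 0.08562 | 0.00308 |
| $s_2$ | 0.264 | 0.08162 | 0.08945 | 0.00316 |
| $s_2$ | 0.298 | 0.09172 | 0.10670 | 0.00345 |
| $s_2$ | 0.315 | 0.09672 | 0.11596 | 0.00356 |

*Table II. Perturbative moments from Eq. (3.11).*

Take first $\alpha_s=0.315$ and $d_w=0$. In a diagonal fit, $C_6$, $C_8$ and $C_{10}$ absorb the first three sum rules. The condition on $\alpha$ is then $\sum S_wE_w/\sigma_w^2=0$, summed over $w_{24}$ and $w_{25}$, where $\sigma_w$ is the error on $I_w^{\rm exp}$. The diagonal result therefore solves the sum rule for $(1-t)w_{24}+tw_{25}$ exactly, for some $t\in[0,1]$. The two diagonal fits give

$$
G=0.03916+0.00059\,t,\qquad H=0.03034+(0.00048+6T)\,t',\qquad t,t'\in[0,1]. \tag{3.12}
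$$

The correlated fit at $s_2$ bounds $T$. By the Cauchy–Schwarz inequality, $|E_v(s_2;0.264)|\le\sqrt{0.669}\,\sigma_v$. Reference [1] does not quote $\sigma_v$, and we assume that it is at most 5% of $I^{\rm exp}_v$. This is generous. The moments of these data tabulated in Ref. [10] have errors between 0.5% and 1.1%, and the error on $R$ at the single point $s=4\ {\rm GeV}^2$ is 4.3%.

Since $P_v\simeq0.0065$, we get $|E_v(s_2;0.264)|\le2.8\times10^{-4}$. Table II gives $T=E_v(s_2;0.264)-0.7\times10^{-4}$, so that $-3.5\times10^{-4}\le T\le2.2\times10^{-4}$. Equation (3.12) then yields

$$
0.0287\le H\le0.0322,\qquad 1.21\le G/H\le1.39,\qquad |T|/H\le0.013 . \tag{3.13}
$$

The published central values thus satisfy the hypotheses of Result 4. Three checks indicate how much room there is.

*The reference coupling.* With $\alpha_s=0.298$, the value obtained from the same data in Ref. [10], the same steps give $1.25\le G/H\le1.51$ and $|T|/H\le0.018$. The hypotheses still hold.

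*Experimental errors.* For $\alpha_s=0.315$, they continue to hold if $G$ moves by $\pm0.006$ at fixed $H$. The full fit error at $s_1$ corresponds to $\pm0.005$ in $G$. Much of it should cancel in $G/H$, because the two moments share most of their data.

*Duality violations.* For a tail $\rho_{\rm DV}=\mathcal A\,e^{-\gamma s}\sin(\phi+\beta s)$, the remainder is $d_w=-\int_{s_0}^\infty(ds/s_0)\,w\,\rho_{\rm DV}$ [13]. Integration by parts gives, for any phase $\phi$,

$$
|d_w|\le\mathcal A\,e^{-\gamma s_0}\,\bigg|\sum_{j\ge2}\frac{w^{(j)}(1)}{[(\gamma-i\beta)s_0]^{j+1}}\bigg| .
$$

We take the central isovector parameters quoted in Ref. [14] and assume $SU(3)$ symmetry. In our normalization they are $\mathcal A=4\pi^2e^{-3.01}$, $\gamma=0.87\ {\rm GeV}^{-2}$ and $\beta=3.78\ {\rm GeV}^{-2}$. The shifts in $G$, $H$ and $T$ are then at most $0.0034$, $0.0011$ and $10^{-4}$. Equation (3.13) widens to $1.07\le G/H\le1.57$ and $|T|/H\le0.017$, again within the hypotheses.

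A representative solution is obtained with $T=0$ and $t=t'=1/2$. At $s_0=m_\tau^2$ it is

$$
(x_5,x_6,x_7)\simeq
\begin{cases}
(0.046,\ 0.047,\ 0.048),&\alpha_s=0.315,\\
(0.030,\ 0.031,\ 0.031),&\alpha_s=0.298 .
\end{cases} \tag{3.14}
$$

In both cases $|C_{14}/C_{12}|\simeq|C_{16}/C_{14}|\simeq3.2\ {\rm GeV}^2$. Each neglected term exceeds a quarter of the entire $\alpha_s$-dependent part of $P_{w_{24}}$.

The slow convergence is already visible without the fit at the $\tau$ mass. The proof of Eq. (3.8) shows that ratios bounded by $r<\sqrt2-1$ imply $T/H\ge(1-2r-r^2)/(6-5r)$. So $H>0$ and $T\le0.02H$ alone force at least one ratio at $s_2$ to exceed $0.38$ in modulus.

Finally, the solution (3.14) shows Result 1 at work. With $z=s_2/s_0$ and the $x_k$ taken at $s_2$,

$$
\frac{\partial}{\partial\ln s_0}\big[s_0E_W(s_0;\alpha_s)\big]=105\,s_0\,z^6(1-z)(x_5-zx_7).
$$

Here $x_5/x_7>1.2$, so the last factor is positive for all $s_0\ge m_\tau^2$. The contamination $s_0E_W$ is negative at $m_\tau^2$, falls until $s_0=s_2$, and then rises to zero. For this solution, the fit is acceptable at the radius where the contamination of the triply pinched sum rule is largest.

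## IV. Discussion and conclusion

Reference [1] gave numerical evidence, in one channel and with DVs taken to be small, that the tOPE strategy fails. Results 1 and 2 are exact statements about its checks, and they apply directly to $\tau$ decays, including $V+A$. For the optimal weights, the $\chi^2$ and the stability tests considered here measure the slope of $\alpha_W(s_0)$. The slopes of the double differences measure its curvature. None of them measures its distance from $\alpha_s$.

A failure of the truncation-error estimate of Refs. [4,5] therefore needs no fine-tuned spectrum. It occurs at every turning point of $\alpha_W$ away from the true value, and scanning $s_0$ for an acceptable $\chi^2$ selects such points. This is reminiscent of the finding that Borel stability does not control the error of ground-state sum rules [16].

Result 3 states what must be added for the check to give an error bound. With negligible DVs and optimal weights, a convergence ratio below $\sqrt2-1$ suffices, and Eq. (3.8) is then the bound. Fits with more degrees of freedom tolerate slower convergence, since $r_\nu\to1$.

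The EM channel is far from meeting this condition. Under the stated assumptions, its terms with $D=12$, $14$ and $16$ are of about equal size at the $\tau$ mass, and decrease only slowly at $3.6\ {\rm GeV}^2$. This answers the convergence question of Ref. [1], as far as it can be judged from the size of the terms.

The results have three limitations.

First, the application of Result 4 is conditional. It needs an external $\alpha_s$, the assumed bound on $\sigma_v$, and DVs within the quoted tolerances, including at $m_\tau^2$. Substantially larger DVs would change the condensates, but they would also contradict the other assumption of the tOPE strategy. The ranges (3.10) are not confidence intervals, which would require the covariance between the two radii. Narison [15] reports no strong growth of the condensates, using different inputs and methods, and we have not traced the origin of the difference.

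Second, Result 1 holds only in a weaker form for the weights (1.5). Their test weight is $y^4w_\tau=-\theta\widetilde W/28$, with $\widetilde W=1-7y^4+14y^6-8y^7$. A perfect fit thus still makes $s_0E_{\widetilde W}(s_0;\hat\alpha)$ stationary. However, $\hat\alpha$ is fixed by the nearby weight $(6\widetilde W+W_{4,4})/7$ rather than by $\widetilde W$ itself.

Third, we have not determined the size of the error in the $V+A$ channel, where it could be smaller than in the EM channel. What we have shown is that a good and stable fit at a single $s_0$ cannot establish that it is small without independent information on the neglected terms.

## References

[1] D. Boito, M. Golterman, K. Maltman and S. Peris, Phys. Rev. D **100**, 074009 (2019), arXiv:1907.03360.

[2] F. Le Diberder and A. Pich, Phys. Lett. B **289**, 165 (1992).

[3] M. Davier, A. Höcker, B. Malaescu, C.-Z. Yuan and Z. Zhang, Eur. Phys. J. C **74**, 2803 (2014), arXiv:1312.1501.

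[4] A. Pich and A. Rodríguez-Sánchez, Phys. Rev. D **94**, 034027 (2016), arXiv:1605.06830.

[5] A. Pich and A. Rodríguez-Sánchez, "Violations of quark-hadron duality in low-energy determinations of $\alpha_s$," arXiv:2205.07587.

[6] K. Maltman and T. Yavin, arXiv:0807.0650.

[7] D. Boito, M. Golterman, K. Maltman and S. Peris, Phys. Rev. D **95**, 034024 (2017), arXiv:1611.03457.

[8] D. Boito, M. Golterman, K. Maltman and S. Peris, "Quark-hadron duality and the determination of $\alpha_s$ from hadronic $\tau$ decay: facts vs. myths," arXiv:2402.05588.

[9] A. Keshavarzi, D. Nomura and T. Teubner, Phys. Rev. D **97**, 114025 (2018), arXiv:1802.02995.

[10] D. Boito, M. Golterman, A. Keshavarzi, K. Maltman, D. Nomura, S. Peris and T. Teubner, Phys. Rev. D **98**, 074030 (2018), arXiv:1805.08176. The relative errors quoted in the text are from the summary in arXiv:1811.01829.

[11] J. A. Hausman, Econometrica **46**, 1251 (1978).

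[12] P. A. Baikov, K. G. Chetyrkin and J. H. Kühn, Phys. Rev. Lett. **101**, 012002 (2008), arXiv:0801.1821.

[13] O. Catà, M. Golterman and S. Peris, JHEP **08**, 076 (2005), arXiv:hep-ph/0506004.

[14] D. Boito and M. Caram, "Perturbative QCD and data for $R(s)$ below open charm," arXiv:2612.02650.

[15] S. Narison, arXiv:2306.14639; arXiv:2508.05434.

[16] W. Lucha, D. Melikhov and S. Simula, Phys. Rev. D **76**, 036002 (2007).
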